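# Thermal exponents and interrupted aging in the Bak–Sneppen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that avalanches of the locally defined Bak–Sneppen model at temperature $T$ lie between two extremal avalanches whose thresholds differ by $O(T\log^4(1/T))$, in every dimension. This accuracy is sufficient to identify critical exponents. For a wide range of system sizes $N$, the weight of the plateau in the jump distribution is asymptotically the inverse mean size of an extremal avalanche with threshold $E_c-T\log N$. The thermal exponent $\alpha$ measured by Head therefore equals the avalanche exponent $\gamma$ whenever the latter exists. We also obtain the weight of long return times and an Arrhenius law for the activity. Finally, we derive a two-time correlation function after a quench, and show that aging stops at time $\exp[E_c/T+O(\log^4(1/T))]$.

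## 1 Introduction

The Bak–Sneppen model [1] is normally driven at its smallest barrier. Sneppen [2], Vergeles [3] and Head [4] regarded this rule as the limit $T\to0^+$ of a local process in which a barrier $E$ is crossed at rate $e^{-E/T}$. In simulations on a ring, Head found that the distribution of jumps between successive active sites flattens to a plateau $A(T)\sim T^\alpha$ with $\alpha=3.0\pm0.2$. He also found that return times scale with $T^{-\beta}$, where $\beta=3\pm0.1$, and he questioned whether the model becomes stationary at all.

The extremal model is now much better understood. Its avalanches obey exact hierarchical equations [5,6], which were made rigorous by Meester and Znamenski [7]. Hénard [8] recently proved that the avalanche transition is sharp, and that stationary barriers become independent and uniform above a threshold $E_c$. For $T>0$, scaling arguments for glasses and pinned interfaces associate a time $t$ with an extremal threshold $T\log t$ [9,10]. We know of no proof that this correspondence holds near the critical point. The difficulty is that a large avalanche contains many barriers within $T$ of one another, so it does not follow the extremal order.

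We have three goals. The first is to prove the correspondence down to a distance $T\log^4(1/T)$ from $E_c$. The second is to express the quantities measured in [4] through those of the extremal model. The third is to decide when the local model ages and when it is stationary.

Section 2 states the results and recasts the model as a percolation process. Section 3 compares it with extremal dynamics. Sections 4 and 5 treat temperature scaling and aging, and section 6 discusses the exponents.

## 2 The local model as a percolation process

The elements occupy a $d$-dimensional torus of side $L$, with $N=L^d$ sites. Barriers are drawn uniformly from $[0,1]$, and a site with barrier $E$ is activated at rate $e^{-E/T}$. An activation at $x$ *refreshes* the $K=2d+1$ sites of $x+B$ by redrawing their barriers, where $B$ consists of the origin and its neighbours. The sequence of activations is the chain simulated in [4]. Let $J$ be the stationary number of activations per site per unit of physical time.

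An extremal avalanche with threshold $E$ on $\mathbb Z^d$ begins with a forced activation at the origin, all other barriers being above $E$. It then activates the smallest barrier for as long as this is below $E$. Write $\langle S\rangle_E$ for its mean number of activations and $\langle n\rangle_E$ for its mean number of distinct active sites. Both diverge at $E_c\in(0,1)$.

Throughout, $T$ is small, constants depend only on $d$, and
$$\Lambda=\log^4(1/T).$$

**Theorem 1.** *If $L\ge T^{-C}$, then $|\log J+E_c/T|\le C\Lambda$. Any $k$ stationary barriers are within total variation distance $CkT\Lambda$ of independent uniform variables on $[E_c,1]$.*

**Theorem 2.** *There are $R_T,n_T=e^{O(\Lambda)}$ for which the following holds in the stationary state. Suppose $C\Lambda\le\log N\le E_c/T-C\Lambda$, and put $\delta=T\log N$.*

*(a) The jump between successive active sites is longer than $R_T$ with probability*
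$$\frac{1+O(\Lambda/\log N)}{\langle S\rangle_{E_c-\delta}} .$$
*Given this event, the jump is uniform on the torus up to $O(\Lambda/\log N)$ in total variation.*

*(b) The probability that more than $n_T$ activations have occurred since the currently active site was last active is*
$$\big(1+O(\Lambda/\log N)\big)\frac{\langle n\rangle_{E_c-\delta}}{\langle S\rangle_{E_c-\delta}},\qquad\text{where } c/\delta\le\langle n\rangle_{E_c-\delta}\le C/\delta .$$

**Theorem 3.** *Let $L\ge T^{-C}$, and start from independent uniform barriers.*

*(a) Suppose $\delta\ge CT\Lambda$ and $1\le t_w\le t\le e^{(E_c-\delta)/T}$. A given site is not refreshed during $(t_w,t]$ with probability*
$$\mathcal C(t,t_w)=\Big(1+O\big(\sqrt{T\Lambda/\delta}\big)\Big)\frac{\langle S\rangle_{T\log t_w}}{\langle S\rangle_{T\log t}} .$$

*(b) The process can be coupled to the stationary one so that, after time $e^{E_c/T+C\Lambda}$, activations belonging to only one of them occur at a rate at most $\exp(-T^{-2})$ per site.*

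*Extremal avalanches.* We label thresholds by their *level* $s=-\log(1-E)$, with critical value $s_c$. Write $D(s)=\langle S\rangle_E$ and $\vartheta(s)=\langle n\rangle_E$, and let $\chi(s)$ be the mean number of refreshed sites. We use the following from [8, Theorem 1.2, Lemmas 2.2 and 3.2]. For $s>s_c$ we have $\chi(s)=\infty$, while for $s<s_c$
$$\chi(s)\le\frac{10}{s_c-s},\qquad D(s)=\exp\int_0^s\chi . \tag{1}$$
The second formula is the gamma equation of [5,7]. For finite $U,V\subset\mathbb Z^d$ with $0\in V$ and $|V|\ge|U|\ge3$,
$$\sum_{x\in U}|(x+V)\setminus U|\ge |U||V|/5 . \tag{2}$$

*Ages.* The *age* of a site is the time since it was last refreshed. Given the history of activations, the barriers are independent, and a site of age $a$ has barrier density proportional to $\exp(-ae^{-E/T})$. It is therefore activated at rate $h(a)=-G'(a)/G(a)$, where
$$G(a)=\int_0^1\exp(-ae^{-E/T})\,dE=T\int_{ae^{-1/T}}^{a}e^{-y}\,\frac{dy}{y}.$$
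The function $h$ decreases strictly from $h(0)\le T$ to $h(\infty)=e^{-1/T}$. Define
$$s(t)=\int_0^t\big(h(a)-h(t)\big)\,da=-\log G(t)-th(t).$$
Fix $E^*\in(E_c,1)$. For arguments below $e^{E^*/T}$, the formula for $G$ gives
$$ah(a)\le CT,\qquad s(t')-s(t)\le CT\big(1+\log(t'/t)\big)\quad(t<t'). \tag{3}$$
For arguments that are also at least 1, it gives
$$ah(a)\ge cT,\qquad s(t)=-\log(1-T\log t)+O(T). \tag{4}$$

*Poisson representation.* We use the standard Poisson embedding of a point process [11]. Take Poisson points $(x,t,\ell)$ with *lookback* $\ell\in(0,\infty]$, such that points with $\ell>a$ occur at rate $h(a)$ per site. A point is *active* if the age of $x$ just before $t$ is less than $\ell$. The active points then have the law of the activations.

Call $(x',t',\ell')$ a *child* of $(x,t,\ell)$ if $x'\in x+B$ and $t'-\ell'<t<t'$. Children of active points are active. In the stationary state, the active points are exactly the points with $\ell=\infty$ and their descendants. Indeed, there is almost surely a past time interval containing such a point at every site and no other points, and this erases the earlier history. We use the Mecke formula and the Harris inequality [12] freely.

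The *cluster* of a point consists of itself and its descendants. Clusters are compared by the usual exploration argument.

**Lemma 1.** *Suppose the Poisson process has been revealed, without anticipation, on a region $U$. Let $v_1,v_2,\dots$ be known points, possibly chosen successively. Their descendants along chains avoiding $U$ are contained in the union of independent copies of the cluster of one point, placed at the $v_i$.*

*Proof.* Grow the copies in turn. Use the true process on the unrevealed region and a fresh independent process on the revealed region, and add each examined region to the latter. A true point outside $U$ belongs to the first copy that examines its location. Hence the union contains every such descendant. ∎

*Conventions.* Put $m=\lceil p\log(1/T)\rceil$, $M=e^m$ and $n=\lceil M^{1/2}\rceil$, and assume $L\ge M^2$. The symbol poly denotes a factor bounded by a power of $1/T$ that does not depend on $p$. A quantity is *negligible*, written negl, if it is at most $\mathrm{poly}\cdot M^{-1/2}$. We fix $p=p(d)$ so large that the finitely many negligible quantities below are $o(T^2)$.

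## 3 Separation of timescales at finite temperature

### Operations on patterns

A *pattern* $\nu$ is a finite multiset of sites of $\mathbb Z^d$ whose support is connected and contains the origin. Its *size* $|\nu|$ counts multiplicities, and its *range* is $\operatorname{supp}\nu+B$. For a law $\mu$ on patterns, let $\chi(\mu)$ be the mean cardinality of the range. Write $\mu\preceq_e\mu'$ if the laws can be coupled so that $\nu\le\nu'$ at every site, except with probability $e$. We omit $e$ when it is zero or is accounted for separately.

Each construction below starts from a root with law $\mu$. It attaches independent copies, called *nodes*, at sites in the ranges of earlier nodes, and returns the law of their sum.

- In $\mathcal G_w\mu$, every node has Poisson$(w)$ children at each site of its range.
- In $\Theta_w\mu$, a site receives Poisson$(w)$ nodes only when it is first covered.
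- In $\Phi_w\mu$, each node gives fresh Exp(1) barriers to its range. The next node is attached at the smallest barrier, provided this is below $w$.
- For $\Psi_g\mu$, let $g$ be bounded and non-increasing, with bounded support and integral $w$. Use the Poisson representation with $g$ in place of $h$, each point carrying a pattern. A node $v$ with time $t_v$ and range $\mathcal R_v$ has as children the points of
$$U_v=\{(x,t,\ell):x\in\mathcal R_v,\ t-\ell<t_v<t\}.$$

Also, $\mu\oplus_w\mu'$ consists of a root with law $\mu$ and, at each site of its range, Poisson$(w)$ nodes with law $\mu'$.

Let $\mu_s$ be the law of the extremal avalanche of level $s$. When it ends, the barriers in its range are independent with law $s+\mathrm{Exp}(1)$. This gives the hierarchical relation $\mu_{s+w}=\Phi_w\mu_s$ [6,7].

We attach times to the tree $\mathcal G_w\mu$ by giving each node $v$ its own Poisson process on $U_v$. A child $c$ of $v$ has a *delay* $a_c=t_c-t_v$ with density $g/w$. Its *level* $\lambda_c=\int_0^{a_c}g$ is uniform on $[0,w]$. The tree with its positions, patterns and levels is called the *skeleton*; its law does not depend on the shape of $g$. To obtain $\Psi_g\mu$, explore the nodes in any non-anticipating order, and discard a child if it lies in $U_{v'}$ for a node $v'$ explored before its parent.

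**Lemma 2.** *Write $\chi=\chi(\mu)$, and suppose $w\chi<1$.*

*(i) We have $\mu\oplus_w\mu\preceq\Theta_w\mu\preceq\Psi_g\mu\preceq\mathcal G_w\mu$, and likewise with $\Phi_w\mu$ in place of $\Psi_g\mu$. Moreover $\Psi_{g_k}\mu\to\Phi_w\mu$ in total variation, where $g_k(a)=1/(k(1+a))$ on $[0,e^{kw}-1]$.*

*Suppose further that $w\chi\le1/8$.*

*(ii) If $\mu\preceq_e\mu'$, then $\Theta_w\mu\preceq_{2e}\Theta_w\mu'$.*

*(iii) The probability that some site lies in more than $2m$ ranges of $\mathcal G_w\mu$ is at most $C\chi/M$.*

*(iv) Except with probability $C/M$, the timed tree is **regular**. This means that it has at most $M$ nodes and at most $m$ generations, and that for all children $c$ and all $v\neq v'$,*
$$(1+M^{-4})a_c<\ell_c<M^4a_c,\qquad M^{-4}a^*\le|t_v-t_{v'}|\le Ma^* . \tag{5}$$
*Here $a^*$ is the largest delay on the path from $v$ to $v'$.*

*(v) Suppose a law is obtained from a single activation in $O(\log(1/T))$ steps, each retaining the root and dominated by such a $\mathcal G_w$. Then its size has second moment poly.*

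*Proof.* (i) To find $\Theta_w\mu$ within $\Psi_g\mu$, examine $U_v$ at a site only when $v$ is the first node to cover it. The other two inclusions are immediate.

The avalanche $\Phi_w\mu$ is finite, since each new barrier is below $w$ with probability $1-e^{-w}$ and $w\chi<1$. Under $g_k$, an Exp(1) barrier $\xi<w$ corresponds to the waiting time $e^{k\xi}-1$. Suppose the timed and extremal orders agree so far. Every barrier activated while $\xi$ was pending was smaller than $\xi$, so the time elapsed is $o(e^{k\xi})$. For large $k$ the smallest pending barrier therefore fires next. This proves convergence, and the inclusions pass to the limit.

(ii) Give every potential node a coupled pair of patterns. The inclusion holds if the pair is ordered at every node of $\Theta_w\mu$, and the mean number of these nodes is at most $8/7$.

(iii) Root the tree at $y$ and keep $k$ generations. Let $\varphi_k(y)=\mathbb E[2^I]-1$, where $I$ counts the ranges containing the origin, and put $F_k=\sum_y\varphi_k(y)$. With $\mathcal R$ the range of a $\mu$-pattern,
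$$1+\varphi_{k+1}(y)=\mathbb E\Big[2^{\mathbf 1\{0\in y+\mathcal R\}}\exp\Big(w\sum_{z\in y+\mathcal R}\varphi_k(z)\Big)\Big].$$
If $F_k\le4\chi$, the exponent is at most $1/2$, so $F_{k+1}\le2\chi+2w\chi F_k\le4\chi$. Translation invariance and Markov's inequality finish the proof.

(iv) The numbers of nodes and generations are controlled by their first moments. Put $P=M^4$. Since $\mathbb P(\ell_c>ra_c)=w^{-1}\int g(ra)\,da=1/r$ for $r\ge1$, each lookback condition fails with probability at most $1/P$.

Next, $t_v-t_{v'}$ is a signed sum of independent delays. Given all but one delay $a$, the event $|t_v-t_{v'}|<a/P$ confines $a$ to an interval whose endpoints have ratio $(P+1)/(P-1)$. Because $ag(a)\le w$, this has probability at most $3/P$. Sum over at most $M^3$ choices of pair and edge.

(v) Let $V$ be the size of a pattern divided by its mean, plus the cardinality of its range divided by its mean. Let $W$ be the sum of $V$ over the tree. Then $\mathbb EW\le16/7$, and the mean number of children of a node is at most $V/8$. The compound Poisson formula, applied first to truncated trees, gives
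$$\mathbb EW^2\le(9/7)^2\,\mathbb EV^2+\mathbb EW^2/8 .$$
So each step at most doubles $\mathbb EV^2$, and multiplies the mean size by at most $8/7$. ∎

For $F=D,\chi$ or $\vartheta$, part (i) gives $F(s+w)\le F(s)/(1-w\chi(s))$. Together with (1), this yields
$$\frac1{s_c-s}\le\chi(s),\qquad F(s)\le F(s')\le F(s)\Big(\frac{s_c-s}{s_c-s'}\Big)^{10}\quad(s\le s'<s_c). \tag{6}$$

### A common core

The next lemma is the main step. It shows that thermal and extremal dynamics prune the same tree in nearly the same way, although they visit its nodes in different orders. Call $g$ *$\kappa$-flat* if $\int_a^{M^8a}g\le\kappa$ for all $a>0$.

**Lemma 3.** *Put $\eta=8\kappa m^2$, and suppose $w\chi(\mu)$ and $\eta\chi(\mu)$ are at most $1/10$. There is a law $\Gamma\preceq\mathcal G_w\mu$, depending only on $\mu,w,\kappa$, such that*
$$\Gamma\preceq_e\Psi_g\mu\preceq_e\Theta_\eta\Gamma,\qquad e=C\chi(\mu)/M,$$
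*for every $\kappa$-flat $g$ with integral $w$. The same holds with $\Phi_w\mu$ in place of $\Psi_g\mu$.*

*Proof.* Let $b(v,v')$ be the largest level on the path from $v$ to $v'$. We define *core* nodes recursively, and explore them breadth first with siblings in order of level. The root is a core node.

For a core node $v$ and $x\in\mathcal R_v$, let $b(v,x)$ be the minimum of $b(v,v')$ over previously explored core nodes $v'$ with $x\in\mathcal R_{v'}$. Set $b(v,x)=\infty$ if there are none. A child $c$ of $v$ at $x$ is

- a core node if $\lambda_c<b(v,x)-\kappa$;
- *rejected* if $\lambda_c>b(v,x)+\kappa$;
- *doubtful* otherwise.

Let $\Gamma$ be the law of the sum of the core patterns. It depends only on the skeleton, and $\chi(\Gamma)\le\frac{10}9\chi(\mu)$.

Now explore the core nodes in $\Psi_g\mu$, assuming the tree is regular. For $x\in\mathcal R_{v'}$, the child $c$ lies in $U_{v'}$ exactly when
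$$a_c-\ell_c<t_{v'}-t_v<a_c . \tag{7}$$
If $\lambda_c>b(v,v')+\kappa$, flatness gives $a_c>M^8a^*$. By (5), $|t_{v'}-t_v|<M^{-7}a_c$, so (7) holds. If $\lambda_c<b(v,v')-\kappa$, then $a^*>M^8a_c$. By (5), $|t_{v'}-t_v|>\ell_c$, so (7) fails.

Thus every rejected child is discarded and no core child is discarded. This proves the first inclusion.

Every revealed Poisson point is a core node or a doubtful child. By Lemma 1, the rest of the cluster is dominated by independent copies of $\Psi_g\mu$ placed at the doubtful children. Given the core, these children are Poisson, with mean at most $2\kappa$ per core node and site of its range. By Lemma 2(iii),
$$\Psi_g\mu\preceq_{e_0}\Gamma\oplus_{\eta'}\Psi_g\mu,\qquad\eta'=4\kappa m,\quad e_0=C\chi(\mu)/M .$$

Iterate this inclusion. The error $e_k$ in dominating $\Psi_g\mu$ by $k$ generations of $\mathcal G_{\eta'}\Gamma$ satisfies $e_{k+1}\le e_0+\eta'\chi(\Gamma)e_k\le e_0+e_k/9$. Hence $\Psi_g\mu\preceq_{2e_0}\mathcal G_{\eta'}\Gamma$.

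Finally, split the Poisson$(\eta)$ nodes at each site of $\Theta_\eta\Gamma$ into $2m$ independent Poisson$(\eta')$ families. Give the $j$th family to the $j$th node of $\mathcal G_{\eta'}\Gamma$ that covers the site. By Lemma 2(iii), the families run out with probability at most $C\chi(\mu)/M$. This proves the second inclusion.

The statement for $\Phi_w\mu$ follows because $g_k$ is $\kappa$-flat for large $k$. ∎

### The comparison theorem

Let $X_t$ be the cluster of a point at the origin at time zero in the thermal model, using only descendants with lookback at most $t$. Let $X_t^\circ$ be its part up to time $2mt$. Call $X_t$ *prompt* if $X_t=X_t^\circ$.

These clusters live on the torus. Every pattern compared with them has mean size poly. Except with probability $\mathrm{poly}/M$ it has size at most $M$, and we then identify it with its projection.

**Lemma 4.** *Let $\mu$ have mean size poly, and put $e'=2e+\mathrm{poly}/M$. In each case below, assume $w\chi(\mu)\le1/8$.*

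*(a) Suppose $\mu\preceq_eX_t^\circ$ and $t'>t''=2mM^8t$. Let $g(a)=(h(a\vee t'')-h(t'))^+$, with integral $w=s(t')-s(t'')$. Then $\Psi_g\mu\preceq_{e'}X_{t'}^\circ$.*

*(b) Suppose $X_t$ is prompt and dominated by $\mu$, except with probability $e$. Let $t'\ge2mt$ and $g(a)=(h((a-2mt)\vee t)-h(t'))^+$, with integral $w\le s(t')-s(t)+CTm$. Then $X_{t'}$ is prompt and dominated by $\Psi_g\mu$, except with probability $e'$.*

*In both cases $g$ is $\kappa$-flat with $\kappa=CTm$.*

*Proof.* Flatness and the bound on $w$ follow from (3).

(a) Build $\Psi_g\mu$ from the points with lookback in $(t'',t']$. For each node $v$, grow its $X_t^\circ$ cluster in the time slab $(t_v,t_v+2mt]$, and draw its pattern from the given coupling. If the slab meets an earlier one, use independent randomness instead.

On a regular tree this never happens, since (5) gives $|t_v-t_{v'}|>M^{-8}t''=2mt$. Suppose also that the coupling succeeds at every node. The lookback interval of a child of $v$ contains the whole slab of $v$, so this child is a true descendant. All the clusters are therefore disjoint subsets of $X_{t'}$, and they end by time $2mt'$. The mean number of nodes is at most 2, which gives the stated error.

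(b) Add $2mt$ to every lookback in $(t,t']$, and build $\Psi_g\mu$ from these points. Use Lemma 1 to give its nodes independent $X_t$ clusters, and draw their patterns from the coupling.

Suppose all these clusters are prompt and dominated. Take a child of a point in the cluster of $v$, with lookback in $(t,t']$. After the extension it lies in $U_v$, so it is a node. The union of the clusters therefore contains $X_{t'}$. With at most $m$ generations, it ends by time $m(t'+2mt)\le2mt'$. ∎

**Proposition 5.** *There is $\omega=O(T\Lambda)$ with the following properties, each holding with error $\mathrm{poly}/M$.*

*(a) If $s(t)\le s_c-2\omega$, then $X_t$ is prompt and*
$$\mu_{(s(t)-\omega)^+}\preceq X_t\preceq\mu_{s(t)+\omega}.$$

*(b) There are $t^*$ with $s(t^*)\le s_c+C\omega$ and a law $\mu^*\preceq X_{t^*}^\circ$ with $\chi(\mu^*)\ge T^{-4}$, whose size has second moment poly.*

*Proof.* For $\sigma\le s_c-T$, partition $[0,\sigma]$ by levels $0=s_0<s_1<\dots$ such that $s_c-s_{j-1}=(1+\frac1{500})(s_c-s_j)$, with a possibly shorter first interval. There are at most $j_0=C\log(1/T)$ intervals, where this $C$ is independent of $p$. Take $\kappa=CTm$, $\eta=8\kappa m^2$ and $\omega=2j_0\eta$.

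For $\sigma\le s_c-2\omega$, equation (1) gives $\chi(s_j+\omega)\le20/(s_c-s_j)$. This verifies the smallness assumptions of Lemmas 3 and 4 at every step below. Lemma 2(v) supplies the moment bounds.

*Upper bound.* Take $\sigma=s(t)$ and define $t_j$ by $s(t_j)=s_j$. By (3), $t_{j+1}\ge2mt_j$. Suppose $X_{t_j}$ is prompt and dominated by $\mu_r$ with $r\le s_j+2j\eta$, as holds for $j=0$. Lemmas 4(b), 3 and 2 give
$$X_{t_{j+1}}\preceq\Psi_g\mu_r\preceq\Theta_\eta\Gamma\preceq\Theta_\eta\Phi_w\mu_r\preceq\mu_{r+w+\eta}.$$
Since $r+w+\eta\le s_{j+1}+2(j+1)\eta$, the induction continues.

*Lower bound.* Suppose $\mu_{s_j}\preceq X_{t_j}^\circ$ for some time $t_j$, starting from $t_0=0$. Put $w=s_{j+1}-s_j$. Lemmas 3 and 4(a) give $\Gamma\preceq\Psi_g\mu_{s_j}\preceq X_{t'}^\circ$, with $s(t')\le s(t_j)+w+CTm$. Apply Lemma 4(a) again, with a function $g'$ of integral $\eta$. Then
$$\mu_{s_{j+1}}\preceq\Theta_\eta\Gamma\preceq\Psi_{g'}\Gamma\preceq X^\circ_{t_{j+1}},\qquad s(t_{j+1})\le s(t_j)+w+2\eta .$$
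Thus $\mu_\sigma\preceq X_t^\circ$ whenever $s(t)\ge\sigma+\omega$.

In either induction, a step multiplies the error by at most 4 and adds $\mathrm{poly}/M$. The final error is $\mathrm{poly}/M$, proving (a).

For (b), start from $\mu=\mu_{s_c-2\omega}$, for which $\chi\ge1/(2\omega)$ by (6). Repeatedly replace $\mu$ by $\mu\oplus_w\mu$ with $w=1/(10\chi(\mu))$. Given the root range $\mathcal R$, the number of new ranges covering any site is Poisson with mean at most $1/10$. With $\mathcal R'$ an independent range, the increase in $\chi$ is therefore at least
$$\frac{9w}{10}\,\mathbb E\sum_{x\in\mathcal R}|(x+\mathcal R')\setminus\mathcal R|\ \ge\ \frac{9w}{10}\cdot\frac{\chi^2}{10}.$$
The inequality uses (2) on $\{|\mathcal R'|\ge|\mathcal R|\}$ and symmetry.

So $\chi$ grows by a fixed factor, and exceeds $T^{-4}$ after $O(\log(1/T))$ steps. By Lemmas 2(i) and 4(a), each step costs a level $w+CTm$ and at most doubles the error, apart from an added $\mathrm{poly}/M$. The total cost is $O(\omega)$. ∎

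Define $t_-$ by $s(t_-)=s_c-2\omega$. Write $D_t,\chi_t,\vartheta_t$ for the mean size, mean range and mean number of distinct sites of $X_t$.

**Corollary 6.** *For $t\le t_-$ and $F=D,\chi,\vartheta$,*
$$F_t=F(s(t))\Big(1+O\Big(\frac{\omega}{s_c-s(t)}\Big)\Big),\qquad\mathbb P(|X_t|>M^2)\le e^{-M/4}. \tag{8}$$
*Clusters that have more than $n$ points, or are not prompt, contribute negligibly to these means.*

*Proof.* Proposition 5 and Lemma 2(v) give $\pi=\mathbb P(|X_t|>n)\le\mathrm{poly}/M$. Reveal points one at a time until the cluster is exhausted or $n+1$ points are found. In the latter case, Lemma 1 dominates it by $n+1$ independent copies.

Hence $X_t$ is dominated by a branching process in which an individual either holds at most $n$ points or, with probability $\pi$, has $n+1$ offspring. The mean offspring number $q=(n+1)\pi$ is negligible. It follows that
$$\mathbb E[|X_t|;|X_t|>n]\le qD_t,\qquad D_t\le\frac{\mathbb E[|X_t|;|X_t|\le n]}{1-q}.$$
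On $\{|X_t|\le n\}$, coupling failures contribute at most $n\cdot\mathrm{poly}/M$. For the lower bound, use Cauchy–Schwarz on the failure event. Equation (6) now gives the means.

More than $k(n+1)$ individuals require at least $k$ branchings among the first $k(n+1)$. This has probability at most $(eq)^k$, and $k=\lceil M/4\rceil$ gives the tail bound. ∎

By (3) and (6), multiplying $t$ by $e^{O(\Lambda)}$ changes only the error term in (8), provided $s_c-s(t)\ge C\omega$.

## 4 Temperature scaling

### The Arrhenius timescale

**Lemma 7.** *There is $\tau\le e^{E_c/T+C\Lambda}$ such that the stationary age of a site exceeds $\tau$ with probability at most $\exp(-T^{-2})$.*

*Proof.* Let $\Delta=2mt^*$ and $\tau=2\Delta\lceil M^{d+1}\rceil$. Call a point a *seed* if $2\tau<\ell<\infty$. By (3) and (4), seeds occur at a rate $\rho$ comparable to $T/\tau$.

Fix a site $x$, and divide a time slab of length $\tau$ into pieces of length $2\Delta$. In the first half of each piece, take the first seed, if any, in the cube of radius $M$ about $x$. The mean number of such seeds is less than one. By Proposition 5(b), with probability at least $\rho\Delta T^{-4}/4$ there is such a seed and its $X_{t^*}^\circ$ cluster covers $x$. Different pieces are independent. So $x$ is covered by no seed cluster within the slab with probability at most $\exp(-cT^{-3})$.

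Now examine the slabs $I_k=(-(k+1)\tau,-k\tau]$ in turn, starting with $x_0=x$. If $I_k$ contains a point at $x_k$ with $\ell=\infty$, stop with success. Otherwise, move to the site $x_{k+1}$ of a seed whose cluster covers $x_k$ within $I_k$. If there is none, stop with failure.

Success activates all the selected seeds in turn, because their lookbacks exceed $2\tau$. It therefore refreshes $x$ in $I_0$. Each stage succeeds with probability at least $e^{-1/T}/2$, so failure has probability at most $2e^{1/T}\exp(-cT^{-3})$. ∎

Let $a_x$ be the stationary age of $x$. The rate of active points with lookback greater than $t$ is $J_t=\mathbb E\,h(a_0\vee t)$. Every active point lies in the $X_t$ cluster of such a point, whose activity is independent of its future cluster. Hence
$$J\le J_tD_t . \tag{9}$$

*Proof of Theorem 1.* Equation (9) gives $J\le h(t_-)D_{t_-}\le\mathrm{poly}/t_-$, while Lemma 7 gives $KJ\tau\ge1/2$. By (4), this proves the Arrhenius law.

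Also $\mathbb P(a_x<t_-/M)\le KJt_-/M$ is negligible. Thus $T\log a_x=E_c+O(T\Lambda)$, except with negligible probability. For such an age, the density proportional to $\exp(-a_xe^{-E/T})$ is within $O(T\Lambda)$ of the uniform law on $[E_c,1]$. Conditional independence of the barriers completes the proof. ∎

### Loss of memory

Put $\tau'=\tau T^{-4}$. To decide whether a point is active, reveal its potential ancestors in order of decreasing time. Stop on meeting one with lookback greater than $\tau$.

While any revealed lookback interval remains open, such an ancestor is met at a rate of at least $h(\tau)\ge cT/\tau$. So, except with probability $\exp(-cT^{-3})$, one of two things happens within time $\tau'$.

- All the intervals close. The point is then inactive, whatever the earlier history.
- An ancestor with $\ell>\tau$ is met. Its past is unrevealed, so by Lemma 7 it is active except with probability $\exp(-T^{-2})$. The original point is then active too.

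We call this the *backward test*. It fails with probability at most $2\exp(-T^{-2})$.

**Lemma 8.** *Let $N\le e^{1/T}$. There is $\varrho=e^{O(\Lambda)}$ such that, except with probability $\exp(-T^{-3/2})$, every $a_x$ equals a fixed function of the Poisson points within distance $\varrho$ of $x$.*

*Proof.* By Lemma 7 and a union bound, all ages at time zero are determined by backward tests using chains in the interval $(-2\tau',0)$. It remains to bound the spatial extent of these chains.

Cut each chain at its points with lookback greater than $t_-$. By (8), we may assume that every $X_{t_-}$ cluster started in this interval has at most $M^2$ points. Consecutive cuts are then within distance $M^2$.

The expected number of time-ordered sequences of $k$ such cuts is at most $Nu^k/k!$, where
$$u=2\tau'h(t_-)(2M^2+1)^d=e^{O(\Lambda)} .$$
Take $k=\lceil e^2u+T^{-3}\rceil$ and $\varrho=(k+2)M^2$. ∎

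### Jumps and return times

*Proof of Theorem 2.* Put $R_T=3\varrho+1$. Call a site *near* if it is within distance $3\varrho$ of the origin, and *far* otherwise. Let $a_{\rm near}$ and $a_{\rm far}$ be the corresponding minimum ages.

Seen from a typical activation at the origin, the past has the stationary law weighted by $h(a_0)/J$. Denote this law by $\mathbb P^0$. The weight is at most $e^{1/T}$. By Lemma 8, the far ages therefore retain their stationary law up to a negligible error. This remains true for any smaller weight depending only on $a_0$, apart from its total mass.

We first choose $n_T$. For $t\le t_-$, consider activations within distance $R_T$ during the last time $t$. By (8), we may assume that they belong to $X_t$ clusters with at most $M^2$ points. Their roots have lookback greater than $t$, and lie within distance $R_T+M^2$ and time $(M^2+1)t$. The number of possible roots is Poisson with mean $e^{O(\Lambda)}$. So there is $n_T=e^{O(\Lambda)}$ which bounds the number of these activations, except with probability $\exp(-T^{-2})$.

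Choose $Z=e^{O(\Lambda)}$ larger than a sufficiently high power of each of $M,\varrho,n_T$ and $J\tau$. The assumption on $N$ allows us to take $N\ge Z^4$. Define
$$t_k=\frac{Z^k}{NJ}\qquad(k=-2,-1,1,2).$$
By Theorem 1, $T\log t_k=E_c-\delta+O(T\Lambda)$.

*The fraction of long lookbacks.* Let $t$ be one of these times. Select the active points with $\ell>t$ that have no other point with $\ell>t$ within distance $2n$ during the following time $nt/Z$. This excludes a negligible fraction, independently of their activity and of their $X_{t/Z}$ clusters. Those clusters with at most $n$ points are disjoint. Hence $J\ge(1-\mathrm{negl})J_tD_{t/Z}$. With (8) and (9), this gives
$$\frac{J_t}{J}=\frac{1+O(\Lambda/\log N)}{\langle S\rangle_{E_c-\delta}} . \tag{10}$$

*Far activity.* In the stationary state, $\mathbb P(a_{\rm far}<t_{-1})\le NJt_{-1}=1/Z$.

For a bound in the other direction, choose $cN/\varrho^d$ far sites at mutual distances greater than $2\varrho$. By Lemma 7 and stationarity, each has age at most $t_1$ with probability at least $t_1/(4\tau)$. The expected number of such sites is at least $Z^{1/2}$. By Lemma 8 and Chebyshev's inequality, it follows that, except with negligible probability,
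$$\text{more than } n_T \text{ of these sites have age at most } t_1. \tag{11}$$
Both estimates also hold under $\mathbb P^0$.

*Part (a).* The previous active site $y$ is farther than $R_T$ exactly when $a_{\rm far}<a_{\rm near}$. This requires $a_{\rm far}<t_{-1}$ or $a_0>t_{-1}$. Therefore
$$\mathbb P^0(|y|>R_T)\le J_{t_{-1}}/J+\mathrm{negl}.$$

Let $\mathbb Q\le\mathbb P^0$ be the measure with weight $h(a_0\vee t_2)/J$. Its total mass is $J_{t_2}/J$, and
$$\mathbb Q(a_{\rm near}<t_1)\le\frac{h(t_2)}J\,CR_T^dJt_1\le\frac{CR_T^d}Z=\mathrm{negl}. \tag{12}$$
By (11) and (12), the jump is long outside a set of negligible $\mathbb Q$-measure. On this event, $y$ can be read from the far ages, as the centre of the set of youngest sites.

Without weighting, the last active site is exactly uniform, and it is within distance $R_T$ with negligible probability. Hence, for every set $V$ of sites,
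$$\mathbb P^0(|y|>R_T,\ y\in V)\ge\frac{J_{t_2}}J\,\frac{|V|}N-\mathrm{negl}.$$
By (10), these two bounds prove (a). Negligible terms are harmless because $\langle S\rangle_{E_c-\delta}\le\mathrm{poly}$.

*Part (b).* Let $u$ be the time since the origin was last active. Outside a negligible event, $u\le t_{-1}$ implies that at most $n_T$ activations have intervened. By (11), $u>t_1$ implies that more than $n_T$ have. It suffices to bound $\mathbb P^0(u>t_{-1})$ from above and $\mathbb P^0(u>t_1)$ from below.

An $X_{t_{-2}}$ cluster with at most $n$ points lasts less than $t_{-1}$. It contains at most one activation with $u>t_{-1}$ at each site. Thus
$$J\,\mathbb P^0(u>t_{-1})\le J_{t_{-2}}(\vartheta_{t_{-2}}+\mathrm{negl}).$$

Conversely, select the active points with $\ell>t_2$ that satisfy three conditions:

- no activation occurred within distance $n$ during the preceding time $t_1$;
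- no other point with $\ell>t_2$ occurs within distance $2n$ during the following time $nt_{-2}$;
- the $X_{t_{-2}}$ cluster has at most $n$ points.

At each site of this cluster, the first activation at or after the selected point has $u>t_1$. Different selected points give different activations. By (12),
$$J\,\mathbb P^0(u>t_1)\ge(J_{t_2}-J\cdot\mathrm{negl})(\vartheta_{t_{-2}}-\mathrm{negl}).$$
Equations (8) and (10) now give (b). The order of $\langle n\rangle$ follows from $\chi/K\le\vartheta\le\chi$, (1) and (6). ∎

## 5 Glassiness and the onset of stationarity

Independent uniform barriers correspond to all ages being zero at time zero. Call a point $(x,r,\ell)$ *primary* if $\ell>r$. Primary points occur at rate $h(r)$, and the active points are the primary points and their descendants.

*Proof of Theorem 3(b).* Drive both processes with the same Poisson points. The quenched ages are never larger than the stationary ages. For a point at a time later than $\tau'$, a successful backward test therefore gives the same answer in both processes. Points occur at rate $h(0)\le T$, so disagreements occur at rate at most $2T\exp(-T^{-2})$. ∎

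*Proof of Theorem 3(a).* Put $I=\int_{s(t_w)}^{s(t)}\chi$. By (1), (4) and (6), it is enough to show that $\log\mathcal C=-I+O(\sqrt{\omega/\delta})$.

*Upper bound.* Divide $(t_w,t]$ into slabs, the one starting at time $r$ having length $rM^{-d-1}$. In each slab take the first primary point, if any, in the cube of radius $n$ about the origin, together with its $X_{r/Z}$ cluster. The mean number of such primary points is negligible. A cluster with at most $n$ points lasts a negligible fraction of the slab.

The probability that this cluster refreshes the origin within the slab is thus at least $(1-\mathrm{negl})\chi_{r/Z}\int_{\rm slab}h$. These events are independent for different slabs. Using (8) and $\int_0^rh=s(r)+O(T)$, we obtain $\log\mathcal C\le-I+O(\omega/\delta)$.

*Lower bound.* Consider a window $(r_1,r_2]\subset(t_w,t]$. Put $w=s(r_2)-s(r_1)$, $\chi=\chi(s(r_1))$ and $u=r_1/Z$, and suppose $(w+\omega)\chi$ is small.

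Call a point before $r_2$ a *source* if its lookback exceeds $u$ and its lookback interval starts before $3mu$. The mean number of sources per site is
$$\int_0^{r_2}h\big(u\vee(r-3mu)\big)\,dr\le w+C\omega .$$

A primary point that is not a source occurs before time $u$, and there are $O(1)$ of these per site on average. If its $X_u$ cluster is prompt, that cluster ends by time $3mu<r_1$. All its children with lookback greater than $u$ are then sources. By Corollary 6, the other clusters contribute negligibly.

A point before $r_2$ with lookback greater than $u$ that is not a source has $\ell<r_2$. The mean number of such children of an $X_u$ cluster is at most
$$\chi_u\big(s(r_2)-s(u)+2mu\,h(u)\big)+\mathrm{negl}\ \le\ \chi_u(w+C\omega)=:q .$$
The negligible term covers clusters that are not prompt, since each point has $O(1)$ such children on average.

By Lemma 1, the mean number per site of active points before $r_2$ with $\ell>u$ is at most $(w+C\omega)/(1-q)$. Each has a cluster covering $\chi_u$ sites on average. By (8), the origin is therefore refreshed in the window with probability at most
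$$\chi w+C(\chi\omega+\chi^2w^2). \tag{13}$$

Partition $(t_w,t]$ into windows with $w=\sqrt{\omega(s_c-s(r_1))}$, the last being possibly shorter. The events of not being refreshed are decreasing, so the Harris inequality bounds $\mathcal C$ below by the product of their probabilities. The terms $\chi w$ in (13) sum to at most $I$. The remaining terms sum to $O(\sqrt{\omega/\delta})$. Hence $\log\mathcal C\ge-I-O(\sqrt{\omega/\delta})$. ∎

## 6 Discussion and summary

Theorem 2 shows that the plateau height, averaged over sites, satisfies
$$NA(T)\simeq\frac1{\langle S\rangle_{E_c-T\log N}} .$$
Equations (1) and (6) give the unconditional bounds $c(T\log N)^{10}\le NA(T)\le CT\log N$. If $\langle S\rangle_{E_c-\delta}=\delta^{-\gamma+o(1)}$, as is generally believed, then
$$NA(T)=(T\log N)^{\gamma+o(1)}\qquad\text{as } T\log N\to0 .$$
For sizes in the range of Theorem 2 with $\log N=T^{-o(1)}$, it follows that $\alpha=\gamma$.

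The published estimate $\gamma\approx2.70$ in one dimension [5] is somewhat below Head's $\alpha=3.0\pm0.2$. His value $N=10^4$ lies outside our asymptotic range, so the comparison is only indicative. The theorem also shows that the plateau depends on the system size through $T\log N$, a dependence that runs at fixed $N$ cannot reveal.

Under the same assumption, the weight of long return times is $(T\log N)^{\gamma-1+o(1)}$. Head's scaling form, with first-return exponent $\tau_f=1.58$, assigns a weight of order $T^{\beta(\tau_f-1)}$ to times beyond the crossover. Equating the two suggests
$$\beta=\frac{\gamma-1}{\tau_f-1}\approx2.9 .$$
This last step is heuristic, since we have not proved the scaling form.

Theorem 3 answers the question of stationarity for the local model at low temperature, uniformly in the system size. Below the Arrhenius time the model ages, and its two-time function is a ratio of one-time functions, a form familiar from mean-field glasses [13]. Beyond that time it is stationary to very high accuracy. The aging reported by Boettcher and Paczuski [14] concerns return times within a single critical avalanche at $T=0^+$, and is not settled here. Nor do we prove that $\gamma$ exists, or claim that the fourth power of the logarithm is optimal.

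In summary, thermal avalanches follow the extremal hierarchy to within $T\log^4(1/T)$ of the critical threshold. This determines the Arrhenius timescale, the weights of long jumps and long returns, and the aging function in terms of zero-temperature avalanches alone.

## References

1. P. Bak, K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).
2. K. Sneppen, Physica A **221**, 168 (1995).
3. M. Vergeles, Phys. Rev. Lett. **75**, 1969 (1995).
4. D. Head, Eur. Phys. J. B **17**, 289 (2000); arXiv:cond-mat/9910207.
5. M. Paczuski, S. Maslov, P. Bak, Phys. Rev. E **53**, 414 (1996).
6. S. Maslov, Phys. Rev. Lett. **77**, 1182 (1996).
7. R. Meester, D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).
8. O. Hénard, *Avalanche sharpness and the stationary state of the Bak–Sneppen model on $\mathbb Z^d$*, arXiv:2611.21862.
9. A. Tahaei, G. Biroli, M. Ozawa, M. Popović, M. Wyart, Phys. Rev. X **13**, 031034 (2023); arXiv:2305.00219.
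10. T. W. J. de Geus, A. Rosso, M. Wyart, *Dynamical heterogeneities of thermal creep in pinned interfaces*, arXiv:2401.09830.
11. P. Brémaud, L. Massoulié, Ann. Probab. **24**, 1563 (1996).
12. G. Last, M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
13. L. F. Cugliandolo, J. Kurchan, J. Phys. A **27**, 5749 (1994).
14. S. Boettcher, M. Paczuski, Phys. Rev. Lett. **79**, 889 (1997).
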